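\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}

\title{Limit Theorems for Random Walks on Buildings of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for the distance traveled by an isotropic random walk on the chambers of a thick regular building. The Coxeter type is arbitrary, and the only hypothesis is a finite second moment, which is also necessary. For irreducible walks of bounded range, we show that the speed and the asymptotic variance are real-analytic functions of the step distribution and the thickness parameters. These results rest on a uniform estimate in the Iwahori--Hecke algebra of any Coxeter group: the length lost in a random product of two elements has an exponential tail that does not depend on the elements.
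\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Random walks on buildings}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\ell$ be its length function. Let $\mathcal B$ be the set of chambers of a building of type $(W,S)$, with Weyl distance $\delta\colon\mathcal B\times\mathcal B\to W$ \cite{AB}. The \dfn{gallery distance} between chambers $x$ and $y$ is $\ell(\delta(x,y))$. We assume that the building is \dfn{thick} and \dfn{regular}: for each $s\in S$, there is an integer $q_s\geq 2$ such that every chamber is $s$-adjacent to exactly $q_s$ others. Examples include biregular trees, Bruhat--Tits buildings of $p$-adic groups, and the buildings of Kac--Moody groups over finite fields.

A Markov chain $(X_n)_{n\geq0}$ on $\mathcal B$ is an \dfn{isotropic random walk} if the probability of moving from $x$ to $y$ depends only on $\delta(x,y)$. Such a walk is determined by the law $\mu$ of $\delta(X_0,X_1)$. When the building comes from a locally compact group with a $BN$-pair, these walks correspond to products of independent random group elements with a $B$-bi-invariant law.

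Our subject is the following problem. Does the distance from $X_0$ to $X_n$ have Gaussian fluctuations, whatever the type of the building?

\subsection{Previous research on isotropic random walks}
Sawyer treated trees in 1978 \cite{Sawyer}. For walks on the special vertices of an affine building, central limit theorems are due to Lindlbauer and Voit in type $\widetilde A_2$ \cite{LV}, to Cartwright and Woess in type $\widetilde A_d$ \cite{CW}, and to Parkinson in general \cite{Par07}. Their tool is harmonic analysis on a commutative algebra of averaging operators. The corresponding algebra for chambers is noncommutative.

In 2017, Gilch, M\"uller, and Parkinson proved a central limit theorem for bounded-range isotropic walks on the chambers of Fuchsian buildings \cite{GMP}. This is the work closest to ours. It constructs renewal times using the planarity of the apartments. Parkinson's survey \cite{Par17} describes this line of research and its open problems.

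There are also central limit theorems for groups acting with some form of contraction. These include the theorem of Benoist and Quint for linear groups \cite{BQ} and the theorems of Mathieu and Sisto \cite{MS}, Choi \cite{Choi}, and Le Bars \cite{LeBars} for actions with hyperbolic features. To our knowledge, the problem has remained open for buildings of general type.

Letting every $q_s$ tend to infinity leads to the \emph{reduced random walk}, which Lam analyzed for affine Weyl groups \cite{Lam}. Our framework includes this limit.

\subsection{Results}
We solve the problem in every type. Write $d_n=\ell(\delta(X_0,X_n))$. We will prove (\cref{thm:lln,thm:clt}) that if $\E[d_1^2]<\infty$, then there are constants $\gamma,\sigma\geq0$ such that $d_n/n\to\gamma$ almost surely and
\[
\frac{d_n-n\gamma}{\sqrt n}\longrightarrow \mathcal N(0,\sigma^2)
\]
in distribution. The functional version also holds. If $\E[d_1^2]=\infty$, then no centering makes $d_n/\sqrt n$ tight. When $W$ is infinite and the walk is irreducible, both $\gamma$ and $\sigma$ are positive. The group $W$ may be reducible, and the building need not have any automorphisms. In affine type, we obtain a vector-valued central limit theorem for walks on chambers (\cref{thm:affine}).

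The constants $\gamma$ and $\sigma^2$ make sense for all real parameters $q_s>1$ and for $q_s=\infty$. For irreducible walks of bounded range, we prove that they are real-analytic functions of $\mu$ and the numbers $1/q_s$ (\cref{thm:analytic}). This parallels a theorem of Gou\"ezel for hyperbolic groups \cite{Gouezel}, although the proofs are different.

The estimate behind all of these results is \cref{thm:defect}. Fix a chamber $o$ and elements $u,v\in W$, and choose $x$ and $y$ independently and uniformly subject to $\delta(x,o)=u$ and $\delta(o,y)=v$. The theorem says that $\ell(u)+\ell(v)-\ell(\delta(x,y))$ has an exponential tail, uniformly in $u$ and $v$. Thus thickness supplies the almost-additivity of distance that is usually obtained from negative curvature.

\subsection{Outline}
\Cref{sec:hecke} translates the problem into one about a Markov chain on $W$. \Cref{sec:defect} proves the uniform estimate, and \cref{sec:limit} derives the limit theorems. \Cref{sec:affine} specializes them to affine Weyl groups. In \cref{sec:sync}, we construct elements of $W$ that make the chain forget its past. These are used in \cref{sec:analytic} to prove analyticity.

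\section{The Hecke walk on a Coxeter group}\label{sec:hecke}
Our references for Coxeter groups are \cite{BB,Humphreys}. We call a product $x_1\cdots x_k$ in $W$ \dfn{reduced} if its length is $\ell(x_1)+\cdots+\ell(x_k)$. We call $s\in S$ a \dfn{descent} of $w$ if $\ell(ws)<\ell(w)$, and we write $\leq$ for the Bruhat order.

Fix numbers $\theta_s\in[0,1)$ for $s\in S$, equal on conjugate generators. The \dfn{Iwahori--Hecke algebra} is the associative real algebra with basis $(P_w)_{w\in W}$, unit $P_1$, and multiplication rule
\begin{equation}\label{eq:hecke}
P_wP_s=\begin{cases}
\theta_sP_{ws}+(1-\theta_s)P_w&\text{if $s$ is a descent of $w$}\\
P_{ws}&\text{otherwise.}
\end{cases}
\end{equation}
The map $P_w\mapsto P_{w^{-1}}$ is an anti-automorphism \cite[Chapter~7]{Humphreys}. Each product $P_uP_v$ is a convex combination of basis elements, so it defines a probability measure on $W$. We write $u\circ v$ for a random element with this law. The operation $\circ$ is associative in distribution, provided that each product uses fresh randomness.

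To sample $u\circ v$, start at $u$ and read any reduced word for $v$ from left to right. Say that a letter $s$ is \dfn{blocked} if it is a descent of the current state $w$. An unblocked letter moves us to $ws$. A blocked letter moves us to $ws$ with probability $\theta_s$, which we call a \dfn{retreat}. Otherwise it leaves us at $w$, which we call a \dfn{fold}. The \dfn{defect} is the random variable
\[
D(u,v)=\ell(u)+\ell(v)-\ell(u\circ v)=\#\{\text{folds}\}+2\,\#\{\text{retreats}\}.
\]
An \dfn{outcome} of $(u,v)$ is an element produced by some sequence of choices between folds and retreats. The outcomes form the support of $u\circ v$ when all $\theta_s$ are positive, so they do not depend on the reduced word. Each has the form $uv'$ with $v'\leq v$.

If all $\theta_s$ are zero, then $u\circ v$ is deterministic. It is then the \dfn{Demazure product} $u\star v$. Computing it from either side gives reduced factorizations
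\begin{equation}\label{eq:demazure}
u\star v=uv'=u'v\qquad\text{with $u'\leq u$ and $v'\leq v$.}
\end{equation}

Let $\mu$ be a probability measure on $W$, and let $g_1,g_2,\ldots$ be independent samples from $\mu$. The \dfn{Hecke walk} is given by $w_0=1$ and $w_n=w_{n-1}\circ g_n$. We call it \dfn{nondegenerate} if every element of $W$ is visited with positive probability. Lam's walk is the case in which all $\theta_s$ vanish and $\mu$ is uniform on $S$.

When $\theta_s=1/q_s$, the sequence $(\delta(X_0,X_n))_{n\geq0}$ from \cref{sec:intro} is the Hecke walk. Indeed, a uniformly random chamber at Weyl distance $v$ from $x$ is obtained by reading a reduced word for $v$ and moving to a uniformly random $s$-adjacent chamber at each letter $s$. By the building axioms, such a move changes the Weyl distance from $X_0$ according to \eqref{eq:hecke}. Irreducible isotropic walks give nondegenerate Hecke walks. From now on, we work only with Hecke walks.

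\section{A uniform bound on the defect}\label{sec:defect}
The goal of this section is the following estimate.

\begin{theorem}\label{thm:defect}
Let $\theta=\max_s\theta_s$. There is an integer $\kappa$, depending only on $(W,S)$, such that for all $u,v\in W$ and all integers $j\geq1$,
\[
\Pr[D(u,v)\geq 2(\kappa+1)j]\leq\left(1-(1-\theta)^{\kappa+1}\right)^j.
\]
\end{theorem}

\subsection{Small roots}
Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system of the standard geometric representation of $W$. Let $\alpha_s$ be the simple roots, and let $B$ be the invariant bilinear form, normalized so that $B(\alpha_s,\alpha_s)=1$. The \dfn{inversion set} of $w$ is the finite set $N(w)=\{\beta\in\Phi^+\mid w\beta\in\Phi^-\}$. It contains $\alpha_s$ exactly when $s$ is a descent of $w$. Moreover, $N(v)\subseteq N(w)$ exactly when $w$ has a reduced factorization $w=yv$.

Brink and Howlett defined a set $\Sigma\subseteq\Phi^+$ of \dfn{small roots}. Write $\Sigma(w)=N(w)\cap\Sigma$. We use only the following properties.

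\begin{theorem}[{\cite{BH}; see \cite[Sections~4.7--4.8]{BB}}]\label{thm:BH}\leavevmode
\begin{enumerate}[(i)]
\item The set $\Sigma$ is finite and contains the simple roots.
\item If $\beta\in\Sigma\setminus\{\alpha_s\}$ and $B(\alpha_s,\beta)>-1$, then $s\beta\in\Sigma$.
\item If $s$ is not a descent of $w$, then $\Sigma(ws)=\{\alpha_s\}\sqcup(s\Sigma(w)\cap\Sigma)$.
\end{enumerate}
\end{theorem}

\subsection{Counting folds}
By \eqref{eq:demazure}, we have $\Sigma(v)\subseteq\Sigma(u\star v)$. Define the \dfn{excess}
\[
\Ex(u,v)=\Sigma(u\star v)\setminus\Sigma(v).
\]
The next lemma shows that the excess never grows and that each fold consumes one of its elements.

\begin{lemma}\label{lem:excess}
Let $u,v\in W$, and suppose that $s\in S$ is not a descent of $v$.
\begin{enumerate}[(i)]
\item If $s$ is not a descent of $u\star v$, then $\Ex(u,vs)=s\Ex(u,v)\cap\Sigma$.
\item If $s$ is a descent of $u\star v$, then $|\Ex(u,vs)|=|\Ex(u,v)|-1$.
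\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=u\star v$, so that $u\star(vs)=w\star s$. Part (i) follows by applying \cref{thm:BH}(iii) to both $w$ and $v$.

For (ii), let $\beta\in\Sigma(v)$. Then $\beta\neq\alpha_s$, and both roots belong to $N(w)$. If $B(\alpha_s,\beta)\leq-1$, then the corresponding reflections generate an infinite dihedral group, and infinitely many roots are nonnegative combinations of $\alpha_s$ and $\beta$. All of them would lie in the finite set $N(w)$. Hence $B(\alpha_s,\beta)>-1$, and $s\beta\in\Sigma$ by \cref{thm:BH}(ii). It now follows from \cref{thm:BH}(iii) that $|\Sigma(vs)|=|\Sigma(v)|+1$. Since $w\star s=w$, this proves (ii).
\end{proof}

\begin{proposition}\label{prop:folds}
For all $u,v\in W$, we have $\ell(u)+\ell(v)-\ell(u\star v)\leq|\Sigma|$.
\end{proposition}
\begin{proof}
Apply \cref{lem:excess} along a reduced word for $v$. The number of folds is at most the initial size of the excess, which is $|\Ex(u,1)|=|\Sigma(u)|$.
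\end{proof}

The existence of some bound in \cref{prop:folds} also follows from the boundedness of Lusztig's $a$-function, proved by Chen and Hu \cite{CH}. We will need the more precise \cref{lem:excess} again in \cref{sec:sync}.

\begin{proof}[Proof of \cref{thm:defect}]
Take $\kappa=|\Sigma|$. Let $U_1,U_2,\ldots$ be independent and uniform in $[0,1]$. Sample $u\circ v$ by letting the $i$-th blocked letter $s$ be a retreat exactly when $U_i<\theta_s$.

On a stretch of the word with no retreats, the procedure computes a Demazure product. By \cref{prop:folds}, every $\kappa+1$ consecutive blocked letters therefore include a retreat. If $D(u,v)\geq2(\kappa+1)j$, then at least $(\kappa+1)j$ letters are blocked. In that case, each of the first $j$ groups of $\kappa+1$ variables $U_i$ contains a value less than $\theta$. This event has probability $(1-(1-\theta)^{\kappa+1})^j$.
\end{proof}

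\section{Limit theorems}\label{sec:limit}
The passage from almost-additivity to a central limit theorem by repeated halving follows Mathieu and Sisto \cite{MS}. We give the details because our products are themselves random.

\subsection{Tame functions}
\begin{definition}
A function $f\colon W\to\R$ is \dfn{tame} if there is a constant $K\geq1$ such that
\[
|f(w)-f(u)-f(v)|\leq K\bigl(1+\ell(u)+\ell(v)-\ell(w)\bigr)
\]
whenever $w$ is an outcome of $(u,v)$.
\end{definition}

The tame functions form a vector space containing $\ell$. Fix one of them, and write $\|\cdot\|_p$ for the $L^p$ norm. By \cref{thm:defect}, there is a constant $C$ such that
\begin{equation}\label{eq:almost}
\|f(u\circ v)-f(u)-f(v)\|_4\leq C\qquad\text{for all $u,v\in W$.}
\end{equation}
Define
\[
R_n=f(w_n)-\sum_{i=1}^nf(g_i).
\]
Let $m,n\geq1$, and condition on $g_1,\ldots,g_{m+n}$ and $w_0,\ldots,w_m$. By associativity, $w_{m+n}$ has the law of $w_m\circ w'$, where $w'$ is a fresh sample of $g_{m+1}\circ\cdots\circ g_{m+n}$. After enlarging the probability space, we may therefore write
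\begin{equation}\label{eq:split}
f(w_{m+n})=f(w_m)+f(w')+\varepsilon,\qquad R_{m+n}=R_m+R'+\varepsilon.
\end{equation}
Here $\|\varepsilon\|_4\leq C$, and $(w',R')$ is a copy of $(w_n,R_n)$ that is independent of the first $m$ steps.

The following lemma needs no moment assumption on $\mu$.

\begin{lemma}\label{lem:remainder}
There is a real number $r$ such that $|\E[R_n]-nr|\leq C$ for all $n\geq1$ and $\|R_n-nr\|_4=O(\sqrt n)$.
\end{lemma}
\begin{proof}
Since $R_1=0$, \eqref{eq:split} shows that every $R_n$ is in $L^4$. It also shows that $\E[R_n]+C$ is subadditive and that $\E[R_n]-C$ is superadditive. Fekete's lemma gives the first assertion.

Let $b_n$ and $c_n$ be the $L^2$ and $L^4$ norms of $R_n-\E[R_n]$. By \eqref{eq:split} and independence,
\[
b_{2n}\leq\sqrt2\,b_n+2C,\qquad
c_{2n}\leq(2c_n^4+6b_n^4)^{1/4}+2C\leq2^{1/4}c_n+2b_n+2C.
\]
The first inequality gives $b_{2^j}=O(2^{j/2})$, and the second then gives $c_{2^j}=O(2^{j/2})$. Finally, $c_{m+n}\leq c_m+c_n+2C$. Expanding $n$ in binary yields $c_n=O(\sqrt n)$.
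\end{proof}

\subsection{The law of large numbers}
We state the next lemma in a form that will also serve in \cref{sec:analytic}.

\begin{lemma}\label{lem:growth}
Let $\varphi\colon W\to[0,\infty)$ be unbounded. Suppose that there is a constant $K\geq1$ such that
\begin{equation}\label{eq:super}
\varphi(w)\geq\varphi(u)+\varphi(v)-K\bigl(1+\ell(u)+\ell(v)-\ell(w)\bigr)
\end{equation}
whenever $w$ is an outcome of $(u,v)$. If the walk is nondegenerate, then there are positive constants $t,M,c$ such that
\[
\E\bigl[e^{tK(1+D(u,v))}\bigr]\leq M\qquad\text{and}\qquad\E\bigl[e^{-t\varphi(w_n)}\bigr]\leq2e^{-cn}
\]
for all $u,v,n$. If $\mu$ is supported in a finite set $A$, then the same constants work for all sufficiently nearby parameters $\theta_s$ and measures on $A$.
\end{lemma}
\begin{proof}
\Cref{thm:defect} provides $t$ and $M$ for which the first inequality holds, locally uniformly in the parameters. Put $a_n=\E[e^{-t\varphi(w_n)}]\leq1$. By associativity and \eqref{eq:super}, we have $a_{m+n}\leq Ma_ma_n$.

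Let $x\neq1$, and choose $k$ with $p=\Pr[w_k=x]>0$. Realize $w_{nk}$ as a random product of $n$ independent copies of $w_k$, and condition on these copies. If one of them equals $x$, then the product has the form $(y\circ x)\circ y'$. Two applications of \eqref{eq:super} give
\[
a_{nk}\leq(1-p)^n+M^2e^{-t\varphi(x)}.
\]
Taking $\varphi(x)$ large and then $n$ large, we find $k_0$ with $Ma_{k_0}<1/2$. It follows that $a_n\leq2^{-\lfloor n/k_0\rfloor}$. For measures on $A$, the quantity $a_{k_0}$ is a polynomial in the numbers $\mu(g)$ and $\theta_s$, so the strict inequality persists nearby.
\end{proof}

\begin{theorem}\label{thm:lln}
Let $f$ be tame, and suppose that $\E|f(g_1)|<\infty$. There is a constant $\gamma_f$ such that $f(w_n)/n\to\gamma_f$ almost surely and $|\E[f(w_n)]-n\gamma_f|\leq C$ for all $n\geq1$. If the walk is nondegenerate and $f$ is nonnegative and unbounded, then $\gamma_f>0$.
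\end{theorem}
\begin{proof}
Put $\gamma_f=\E[f(g_1)]+r$. By \cref{lem:remainder}, the series $\sum_n\E[(R_n/n-r)^4]$ converges, so $R_n/n\to r$ almost surely. The first two claims now follow from the classical strong law and \cref{lem:remainder}. For the last claim, \cref{lem:growth} and Jensen's inequality give $t\,\E[f(w_n)]\geq cn-\log2$.
\end{proof}

\subsection{The central limit theorem}
\begin{theorem}\label{thm:clt}
Let $f$ be tame.
\begin{enumerate}[(i)]
\item If $\E[f(g_1)^2]<\infty$, then $\sigma_f^2=\lim_n\Var(f(w_n))/n$ exists, and $(f(w_n)-n\gamma_f)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma_f^2)$. Moreover, the piecewise linear function with value $(f(w_k)-k\gamma_f)/\sqrt n$ at $k/n$ converges in distribution in $C[0,1]$ to $\sigma_f$ times a standard Brownian motion.
\item If, in addition, the walk is nondegenerate and $f$ is unbounded, then $\sigma_f>0$.
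\item If $(f(w_n)-a_n)/\sqrt n$ is tight for some real numbers $a_n$, then $\E[f(g_1)^2]<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf (i)} Put $Z_n=f(w_n)-\E[f(w_n)]$ and $\tau_n=\|Z_n\|_2$. By \eqref{eq:split}, we have $|\tau_{2n}-\sqrt2\,\tau_n|\leq C$. Hence $\tau_{2^j}/2^{j/2}$ converges to some $\sigma_f\geq0$.

Let $\mathcal W$ denote the quadratic Wasserstein distance between laws. For sums of independent centered random variables, a product coupling gives
\begin{equation}\label{eq:wass}
\mathcal W(X+X',Y+Y')^2\leq\mathcal W(X,Y)^2+\mathcal W(X',Y')^2.
\end{equation}
Fix a power of two $k$. Let $e_i$ be the distance from $Z_{2^ik}$ to a sum of $2^i$ independent copies of $Z_k$. Then $e_0=0$, and \eqref{eq:split} and \eqref{eq:wass} give $e_{i+1}\leq\sqrt2\,e_i+C$. Thus $e_i\leq3C\cdot2^{i/2}$.

Put $\omega_n=\mathcal W(Z_n,\mathcal N(0,n\sigma_f^2))$. The classical central limit theorem holds in the metric $\mathcal W$, since the second moments converge. Applying it to copies of $Z_k$, we obtain
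\[
\limsup_{j\to\infty}\frac{\omega_{2^j}}{2^{j/2}}\leq\frac{3C}{\sqrt k}+\left|\frac{\tau_k}{\sqrt k}-\sigma_f\right|.
\]
Letting $k\to\infty$ shows that $\omega_{2^j}=o(2^{j/2})$. Since $\omega_{m+n}\leq\omega_m+\omega_n+C$, binary expansion gives $\omega_n=o(\sqrt n)$. Together with the bound on the mean in \cref{thm:lln}, this proves convergence of the variance and convergence to the normal law.

By \eqref{eq:split}, an increment $f(w_{m+n})-f(w_m)$ is within $C$ in $L^4$ of a copy of $f(w_n)$ that is independent of the past. The finite-dimensional distributions therefore converge to those of the stated Brownian motion. For tightness, write
\[
f(w_k)-k\gamma_f=\sum_{i=1}^k\bigl(f(g_i)-\E[f(g_i)]\bigr)+(R_k-kr).
\]
The first term gives a tight family by Donsker's theorem. The second does so by Kolmogorov's criterion, because \eqref{eq:split} and \cref{lem:remainder} give $\|R_{m+n}-R_m-nr\|_4=O(\sqrt n)$ uniformly in $m$.

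{\bf (ii)} Suppose that $\sigma_f=0$. Fix $k\geq1$, and realize $w_{nk}$ as a random product of independent copies $x_1,\ldots,x_n$ of $w_k$. Put $h_i(x)=\E[f(w_{nk})\mid x_i=x]$. By \eqref{eq:almost}, the function $h_i-f$ is within $2C$ of a constant. Centered functions of different $x_i$ are orthogonal, so Bessel's inequality gives
\[
\Var(f(w_{nk}))\geq\sum_{i=1}^n\Var(h_i(x_i)).
\]
If the support of $w_k$ contained $x$ and $x'$ with $|f(x)-f(x')|>4C$, then every summand would be at least
\[
\Pr[w_k=x]\Pr[w_k=x']\bigl(|f(x)-f(x')|-4C\bigr)^2,
\]
contrary to $\sigma_f=0$. Using \cref{thm:lln}, we conclude that
\begin{equation}\label{eq:rigid}
|f(x)-k\gamma_f|\leq5C\qquad\text{whenever $k\geq1$ and $\Pr[w_k=x]>0$.}
\end{equation}
Choose $s\in S$ and $k$ with $\Pr[w_k=s]>0$. Since $s\circ s=s$ with probability $1-\theta_s>0$, we have $\Pr[w_{jk}=s]>0$ for all $j\geq1$. So \eqref{eq:rigid} forces $\gamma_f=0$. By nondegeneracy, \eqref{eq:rigid} now says that $f$ is bounded, which is a contradiction.

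{\bf (iii)} By \cref{lem:remainder}, the variables $\bigl(\sum_{i\leq n}f(g_i)+nr-a_n\bigr)/\sqrt n$ are tight. For independent identically distributed summands, it is classical that this forces a finite variance.
\end{proof}

Taking $f=\ell$ and $\theta_s=1/q_s$ gives the limit theorems announced in \cref{sec:intro}.

\begin{remark}
Thickness cannot be dropped. Let $W$ be infinite dihedral, let $\mu$ be uniform on $S$, and allow $\theta_s=1$. Then $\ell(w_n)$ is the absolute value of a simple random walk on $\mathbb Z$, whose limit law is not Gaussian.
\end{remark}

\section{A worked example: affine Weyl groups}\label{sec:affine}
Suppose that $W=W_0\ltimes Q^\vee$ is an irreducible affine Weyl group acting on a Euclidean space $V$, where $W_0$ fixes the vertex $0$ of the fundamental alcove. Let $\lambda(w)$ be the dominant vector in the $W_0$-orbit of $w(0)$. In a building, $\lambda(\delta(x,y))$ is the vector-valued distance between the corresponding special vertices of $x$ and $y$.

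\begin{theorem}\label{thm:affine}
Suppose that the Hecke walk is nondegenerate and that $\E[\ell(g_1)^2]<\infty$. Then $\lambda(w_n)/n$ converges almost surely to a deterministic vector $\xi$ in the open dominant chamber. Moreover, $(\lambda(w_n)-n\xi)/\sqrt n$ converges in distribution to a centered Gaussian vector with positive definite covariance.
\end{theorem}
\begin{proof}
For each fundamental weight $\varpi_i$, let $F_i(y)=\max_{x\in W_0}\langle y,x\varpi_i\rangle$. This function on $V$ is nonnegative, sublinear, and $W_0$-invariant. Put
\[
f_i(w)=F_i(w(0))=\langle\lambda(w),\varpi_i\rangle.
\]
Sublinearity and invariance give $f_i(uv)\leq f_i(u)+f_i(v)$.

Let $t$ be a reflection with $\ell(tv)<\ell(v)$, and put $y=v(0)$. The wall of $t$ weakly separates $0$ from $y$, so it has an equation $\langle\cdot,\alpha\rangle=k$ with $0\leq k\leq\langle y,\alpha\rangle$. The point $t(y)=y-(\langle y,\alpha\rangle-k)\alpha^\vee$ lies on the segment from $y$ to $s_\alpha y$. Hence $f_i(tv)\leq f_i(v)$, and $f_i$ is monotone in the Bruhat order.

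Every outcome $w$ of $(u,v)$ has the form $uv'$ with $v'\leq v$. The numbers $f_i(u)+f_i(v)-f_i(w)$ are therefore nonnegative. Translation by a dominant $\lambda\in Q^\vee$ has length $2\sum_i\langle\lambda,\varpi_i\rangle$, so $2\sum_if_i-\ell$ is bounded. Consequently, these nonnegative numbers sum to $\frac12(\ell(u)+\ell(v)-\ell(w))+O(1)$, and each $f_i$ is tame.

Every nonzero linear combination of the $f_i$ is tame and unbounded. The theorem follows from \cref{thm:lln,thm:clt} and the Cram\'er--Wold device.
\end{proof}

\section{Synchronizing elements}\label{sec:sync}
In this section, we assume that $W$ is infinite and has no finite irreducible component.

\subsection{Existence}
\begin{lemma}\label{lem:avoid}
For any finite sets $F,F'\subseteq\Phi$, there is $y\in W$ with $yF\cap F'=\emptyset$.
\end{lemma}
\begin{proof}
In the geometric representation of an irreducible Coxeter group, every proper invariant subspace lies in the radical of $B$ \cite[Section~6.3]{Humphreys}. The orbit of a root thus spans the representation of its component. That component is infinite and acts faithfully, so the orbit is infinite.

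The elements $y$ with $yF\cap F'\neq\emptyset$ therefore form a finite union of cosets of subgroups of infinite index. By Neumann's lemma \cite{Neumann}, such a union is never the whole group.
\end{proof}

\begin{lemma}\label{lem:connect}
For all $a,b\in W$, there is $x\in W$ such that the product $axb$ is reduced.
\end{lemma}
\begin{proof}
Choose $y$ as in \cref{lem:avoid} for the finite sets
\[
F=\bigcup_{b'\leq b}b'N(b)\qquad\text{and}\qquad F'=\bigcup_{a'\leq a}-N(a^{-1}a').
\]
Put $p=y\star b$. By \eqref{eq:demazure}, we have $N(b)\subseteq N(p)$ and $p=yb'$ for some $b'\leq b$. Likewise, $a\star p=ar=a'p$, where the product $ar$ is reduced and $a'\leq a$.

Let $\beta\in N(b)$. The root $p\beta$ is negative and belongs to $yF$, so it does not belong to $-N(a^{-1}a')$. Hence $r\beta=a^{-1}a'(p\beta)$ is negative. This shows that $N(b)\subseteq N(r)$, so $r$ has a reduced factorization $xb$.
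\end{proof}

\begin{definition}
An element $z\in W$ is \dfn{synchronizing} if $\Ex(u,z)=\emptyset$ for all $u\in W$.
\end{definition}

\begin{proposition}\label{prop:sync}
There is $z\in W$ such that both $z$ and $z^{-1}$ are synchronizing.
\end{proposition}
\begin{proof}
By \cref{thm:BH}, the set $\Ex(u,v)$ depends on $u$ only through $\Sigma(u)$. Let $U\subseteq W$ be a finite set realizing all values of $\Sigma(u)$, and choose $v$ minimizing $\sum_{u\in U}|\Ex(u,v)|$.

Suppose that $\beta\in\Ex(u,v)$ for some $u\in U$. By \cref{lem:excess} and minimality, each excess keeps its size along every reduced extension of $v$. So case (i) of that lemma applies at every step, and no root is lost. Thus $r^{-1}\beta\in\Sigma$ whenever $vr$ is reduced.

For any $y\in W$, write $v\star y=vr=v'y$ as in \eqref{eq:demazure}. Then $y(r^{-1}\beta)=(v')^{-1}v\beta$. So $y\Sigma$ meets the finite set $\{(v')^{-1}v\beta\mid v'\leq v\}$ for every $y$, contradicting \cref{lem:avoid}. Hence $v$ is synchronizing.

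By \cref{lem:excess}, every reduced extension of $v$ is synchronizing too. We may therefore take $z$ to be a reduced product $vxv^{-1}$ provided by \cref{lem:connect}.
\end{proof}

\subsection{Loss of memory}
Fix $z$ as in \cref{prop:sync}, and note that $z\neq1$. Let $\varphi(w)$ be the largest $j\geq0$ for which $w$ has a reduced factorization
\[
w=y_0zy_1z\cdots zy_j.
\]
This function is unbounded by \cref{lem:connect}.

It also satisfies \eqref{eq:super} with $K=1$. To see this, concatenate reduced words for $u$ and $v$ that display $\varphi(u)$ and $\varphi(v)$ copies of $z$. An outcome $w$ is the product of a subword. By the deletion property, some reduced word for $w$ arises by deleting exactly $\ell(u)+\ell(v)-\ell(w)$ letters. Each deletion destroys at most one copy of $z$.

Assume that the walk is nondegenerate, and let $t,M,c$ be the constants from \cref{lem:growth}. For $x\in W$, let $\nu_x$ be the law of $\ell(x\circ g)-\ell(x)$, and let $\nu'_x$ be the law of $\ell(g\circ x)-\ell(x)$, where $g\sim\mu$. Write $d_{\mathrm{TV}}$ for total variation distance, with values in $[0,1]$.

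\begin{lemma}\label{lem:forget}
For all $u,v\in W$, both $\E[d_{\mathrm{TV}}(\nu_{u\circ v},\nu_v)]$ and $\E[d_{\mathrm{TV}}(\nu'_{v\circ u},\nu'_v)]$ are at most $3Me^{t-t\varphi(v)}$.
\end{lemma}
\begin{proof}
We begin with an observation. Suppose that we sample a random product by reading a reduced word containing $i$ disjoint blocks, each of which spells a synchronizing element. If one block is read without a retreat, then the excess relative to the state just before that block is empty at its end. By \cref{lem:excess} and induction, the excess stays empty and no later letter is blocked. Hence a letter after the last block can be blocked only if there are at least $i$ retreats. This forces the defect to be at least $2i$, so it has probability at most $\eta=Me^{-2ti}$.

Now put $i=\lfloor\varphi(v)/2\rfloor$, and choose a reduced factorization $v=v_1v_2$ with $\varphi(v_1),\varphi(v_2)\geq i$. Call $x$ \dfn{good} if it has a reduced factorization $x=yv_2$. Then $v$ is good. By the observation, $u\circ v$ is good with probability at least $1-\eta$.

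Let $x=yv_2$ be good. We have $\ell(x\circ g)-\ell(x)=\ell(g)-D(x,g)$, and $D(x,g)$ has the same law as $D(g^{-1},v_2^{-1}y^{-1})$. The element $v_2^{-1}$ contains $i$ copies of the synchronizing element $z^{-1}$. With probability at least $1-\eta$, no letter of $y^{-1}$ contributes to this defect. Therefore $d_{\mathrm{TV}}(\nu_x,\nu_{v_2})\leq\eta$.

It follows that $\E[d_{\mathrm{TV}}(\nu_{u\circ v},\nu_v)]\leq3\eta\leq3Me^{t-t\varphi(v)}$. Exchanging left and right, and $z$ and $z^{-1}$, gives the other bound.
\end{proof}

\section{Analyticity of the speed and the variance}\label{sec:analytic}
We return to an arbitrary Coxeter system and write $\gamma=\gamma_\ell$ and $\sigma=\sigma_\ell$. For a finite set $A\subseteq W$, let $\mathcal P_A$ be the set of pairs $(\mu,(\theta_s)_{s\in S})$ with $\mu$ supported in $A$. It is the product of a simplex and a half-open cube. We call a function on $\mathcal P_A$ \dfn{real-analytic} at a point, possibly on the boundary, if it agrees near that point with a holomorphic function of the coordinates.

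\begin{theorem}\label{thm:analytic}
The functions $\gamma$ and $\sigma^2$ are real-analytic at every point of $\mathcal P_A$ at which the Hecke walk is nondegenerate.
\end{theorem}
\begin{proof}
Project the walk onto the product of the infinite irreducible components of $W$. The result is a nondegenerate Hecke walk whose step distribution depends linearly on $\mu$. Lengths change by a bounded amount, so $\gamma$ and $\sigma^2$ are unaffected. The case of finite $W$ is trivial, and we may thus work in the setting of \cref{sec:sync}. By \cref{lem:growth}, all the estimates below are uniform near the given point of $\mathcal P_A$.

Put $m_k=\E[\ell(w_k)]$, $V_k=\Var(\ell(w_k))$, and $L=\max_{g\in A}\ell(g)$. We claim that the second differences of $(m_k)$ and $(V_k)$ decay exponentially.

Let $v=w_k$ and $x=g\circ v$, where $g\sim\mu$ is independent of $v$. Put $X=\ell(v)$ and $Y=\ell(x)-\ell(v)$. Given $(v,x)$, sample $Z$ from $\nu_v$ and $Z'$ from $\nu_x$ using an optimal coupling. By \cref{lem:growth,lem:forget},
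\[
\Pr[Z\neq Z']=O(e^{-ck}).
\]
Both $X+Y$ and $X+Z$ have the law of $\ell(w_{k+1})$, while $X+Y+Z'$ has the law of $\ell(w_{k+2})$. Since $|X|\leq Lk$ and $|Y|,|Z|,|Z'|\leq L$, we obtain
\begin{align*}
m_{k+2}-2m_{k+1}+m_k&=\E[Z'-Z]=O(e^{-ck}),\\
V_{k+2}-2V_{k+1}+V_k&=2\Cov(Y,Z)+O(k^2e^{-ck}).
\end{align*}

Let $a(v)$ and $b(v)$ be the means of $\nu'_v$ and $\nu_v$, respectively. The variables $Y$ and $Z$ are conditionally independent given $v$, so $\Cov(Y,Z)=\Cov(a(v),b(v))$. Realize $v$ as $v'\circ v''$, where $v'$ and $v''$ are independent copies of $w_{\lfloor k/2\rfloor}$ and $w_{\lceil k/2\rceil}$. Then \cref{lem:growth,lem:forget} give
\[
\E|a(v)-a(v')|+\E|b(v)-b(v'')|=O(e^{-ck/2}).
\]
The functions $a$ and $b$ are bounded by $L$, and $a(v')$ is independent of $b(v'')$. Hence $\Cov(Y,Z)=O(e^{-ck/2})$. Both second differences are therefore $O(e^{-ck/2})$, which proves the claim.

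In particular, $m_{k+1}-m_k$ and $V_{k+1}-V_k$ converge. By \cref{thm:lln,thm:clt}, their limits are $\gamma$ and $\sigma^2$. By \eqref{eq:hecke}, both $m_k$ and $V_k$ are polynomials of degree $O(k)$ in the parameters. So each of $\gamma$ and $\sigma^2$ is locally the sum of a series $\sum_{k\geq1}p_k$ of polynomials satisfying
\[
\deg p_k\leq C_1k\qquad\text{and}\qquad|p_k|\leq C_2e^{-ck/2}.
\]

Eliminate one coordinate $\mu(g)$ that is positive at the given point. That point then has a neighborhood in $\mathcal P_A$ which is a closed box and on which these bounds hold. Identify the box affinely with $[-1,1]^d$. For $\rho>1$, let $\mathcal E_\rho\subseteq\mathbb C$ be the region bounded by the ellipse with foci $\pm1$ whose semiaxes sum to $\rho$. Bernstein's inequality states that a polynomial of degree $m$ bounded by $1$ on $[-1,1]$ is bounded by $\rho^m$ on $\mathcal E_\rho$. Applying it to one variable at a time gives
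\[
|p_k|\leq C_2\,\rho^{dC_1k}e^{-ck/2}\qquad\text{on $\mathcal E_\rho^d$.}
\]
When $\rho$ is close enough to $1$, the series converges uniformly on this complex neighborhood of the box. Its sum is the required holomorphic function.
\end{proof}

\end{document}
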